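\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\x}{\langle x\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fax}{\mathcal{F}_{\rm ax}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Habs}{\mathcal{H}_{\rm abs}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
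\newcommand{\HS}{{\rm HS}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rt}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Counting the zero modes of 3D Pauli operators\\ in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf MSC 2020:} 35Q40, 35P20, 81Q10

\begin{abstract}
Let $N_B(T)$ be the number of couplings $t\in[0,T]$, counted with multiplicity, at which the Pauli operator on $\R^3$ with magnetic field $tB$ has a zero mode. The best known general upper bound is $\cO(T^3)$. We prove that $N_B(T)$ is of exact order $T^2$ for almost every short range field. The lower and upper constants are explicit: they are given by the helicity of $B$ and by the total variation of the helicity over unions of field lines. For almost every axisymmetric field we obtain the leading term of $N_B(T)$. The main new tool is a family of rapidly rotating vector potentials which, at complex coupling, act as an absorbing scalar potential. This yields lower bounds on the product of the small eigenvalues.
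\end{abstract}

\section{Introduction}

In this paper we determine how often the threshold zero is an exceptional point of the three-dimensional Pauli operator when the strength of the magnetic field increases. Let $P=-i\nabla$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let $A$ be a vector potential with $\rt A=B$. The Pauli operator on $L^2(\R^3;\C^2)$ is
\begin{equation}\label{pauli}
D_A^2=(P-A)^2-\sigma\cdot B,\qquad\text{where } D_A=\sigma\cdot(P-A).
\end{equation}
Jensen and Kova\v r\'{\i}k \cite[Section~6]{JK} showed that for sufficiently decaying fields there are only two possibilities. Either $(D_A^2+\kappa^2)^{-1}$ stays bounded in weighted spaces as $\kappa\to0$, or $D_A$ has a zero mode, i.e.\ a non-zero element in its kernel. In the second case the resolvent has the singularity $\kappa^{-2}P_0$, where $P_0$ projects onto $\ker D_A$. The frequency of this case along the ray $tB$ is measured by
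\begin{equation}
N_B(T)=\sum_{0\le t\le T}\dim\ker D_{tA}.
\end{equation}
Elton and Ta \cite{ET} proved that $N_B(T)\le C\norm{A}_{L^3}^3T^3$. For the fields of Erd\H os and Solovej \cite{ES1}, whose field lines are the circles of the Hopf fibration, Elton \cite{El2} found quadratic asymptotics. He left open whether the cubic bound might be sharp for other fields.

We show that the typical order of growth is $T^2$. The constants are expressed through
\begin{equation}\label{helicities}
\cH(B)=\int_{\R^3}A\cdot B\,dx,\qquad
\Habs(B)=\inf_{\rt A=B}\int_{\R^3}\abs{A\cdot B}\,dx .
\end{equation}
The first quantity is the helicity. The second, which we call the absolute helicity, adds up the positive and negative parts of the helicity, allowing cancellations only along field lines; see Lemma~\ref{lem-dual}. We assume that $B$ and $\nabla B$ are $\cO(\abs{x}^{-2-\eps})$ for some $\eps>0$. Then, for almost every $B$,
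\begin{equation}\label{intro-main}
0<\frac{\abs{\cH(B)}}{8\pi^2}\le\liminf_{T\to\infty}\frac{N_B(T)}{T^2}
\le\limsup_{T\to\infty}\frac{N_B(T)}{T^2}\le\frac{\Habs(B)}{8\pi^2}.
\end{equation}
For almost every axisymmetric $B$ we prove the Weyl type law
\begin{equation}\label{intro-ax}
N_B(T)=\frac{\Habs(B)}{8\pi^2}\,T^2+o(T^2).
\end{equation}
See Theorems~\ref{thm-ae} and~\ref{thm-ax}. Here ``almost every'' means that the statement holds with probability one after adding a random field to an \emph{arbitrary} fixed field. The random field may be Gaussian, or it may be an arbitrarily small Schwartz field. In particular, the results hold on a prevalent set in the sense of \cite{HSY}.

We also treat families $B_0+tB$. For \emph{every} $B$ and almost every background field $B_0$ the same two bounds hold, and they determine the leading term whenever $A\cdot B$ has one sign in some gauge. In this version ``almost every'' cannot be replaced by ``every''. We do not know whether the upper bound in \eqref{intro-main} holds for all $B$ when $B_0=0$. Theorem~\ref{thm-det} gives a deterministic sufficient condition.

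The proofs use a weighted version of $D_{tA}$ which has discrete spectrum, so that $N_B(T)$ counts the zeros of its eigenvalue branches. The lower bound in \eqref{intro-main} comes from the signed count, the spectral flow. It holds for all $B$ and is essentially known: on closed manifolds the asymptotics of the spectral flow is due to Taubes \cite{Ta}, see also \cite{DL}, and we follow his argument.

The difficulty in the upper bound is that a branch may stay extremely close to zero and cross it very often. We first reduce the problem to a lower bound on the product of the small eigenvalues. This is done by Weyl's inequality, used for zero modes already in \cite{El2}. We apply it on intervals of length almost $T^{1/2}$, with a matrix weight adapted to $A\cdot B$. To bound the product one would like to shift the spectrum by an electric potential, but only magnetic perturbations are allowed. We use helical vector potentials $a$ for which adding $\zeta a$ has nearly the same effect as adding the constant $\zeta^2$. For $\zeta^2=i$ the operator is invertible, and subharmonicity carries this information to very small real $\zeta$. The exact law \eqref{intro-ax} needs one more step: we must exclude that branches which live on different flux surfaces and move in opposite directions repel each other at zero.

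Zero modes first appeared in the stability problem for atoms in magnetic fields \cite{FLL}, and the first example is due to Loss and Yau \cite{LY}. The fields that have them form a thin set \cite{BE,El1}. Necessary conditions in terms of $\norm{B}_{L^{3/2}}$ were found in \cite{FL}, and with the sharp constant in \cite{WZ}. For a fixed coupling the density of zero modes was estimated in \cite{ES3}. There are axisymmetric fields which have no zero mode at any coupling, see \cite{Me} and the references there. To our knowledge the bound of \cite{ET} had not been improved outside special geometric classes of fields.

Several ingredients have precedents elsewhere. The eigenvalue asymptotics of Section~\ref{sec-density} is a variant of the magnetic Weyl laws of \cite{LSY,ES2}, and rests on the same coherent states. Oscillating magnetic potentials generate effective zeroth order terms also for two-dimensional Dirac operators \cite{BD}. Subharmonicity has been used to obtain generic lower bounds on determinants for resonances \cite{CH} and for non-self-adjoint operators \cite{Sj}.

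Section~\ref{sec-setup} introduces the fields and the weighted operators. Section~\ref{sec-const} deals with constant fields, and Section~\ref{sec-density} with the density of small eigenvalues. Helical perturbations and the notion of ``almost every'' are the subject of Section~\ref{sec-helical}. The results for general fields are stated and proved in Section~\ref{sec-main}, and those for axisymmetric fields in Section~\ref{sec-ax}.

\section{The set-up}\label{sec-setup}

We write $\x=(1+\abs{x}^2)^{1/2}$. Norms without a subscript are $L^2$ norms or operator norms. The singular values of a compact operator are $s_1\ge s_2\ge\dots$, the operator trace is $\Tr$, and the trace in $\C^2$ is $\tr$.

\begin{assumption}
A number $1<\gamma<2$ is fixed. All magnetic fields belong to the Banach space $\cF$ of divergence free $B\in C^1(\R^3;\R^3)$ with
\begin{equation*}
\norm{B}_\cF=\sup_x\,\x^{\gamma+1}\bigl(\abs{B(x)}+\abs{\nabla B(x)}\bigr)<\infty .
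\end{equation*}
\end{assumption}

Throughout the paper we put
\begin{equation}
\rho(x)=\x^{-\gamma},\qquad \delta=\frac{\gamma-1}{40}.
\end{equation}
By a potential of $B$ we mean $A\in C^1(\R^3;\R^3)$ with $\rt A=B$ and $\abs{A}\le C\rho$. The infimum in \eqref{helicities} is taken over these. The Biot--Savart formula gives a potential $A_B$, linear in $B$, with
\begin{equation*}
\abs{A_B(x)}\le\frac1{4\pi}\int\frac{\abs{B(y)}}{\abs{x-y}^2}\,dy\le C\norm{B}_\cF\,\rho(x).
\end{equation*}
A vector field is axisymmetric if it is equivariant under rotations about the $x_3$-axis. The axisymmetric elements of $\cF$ form the subspace $\Fax$.

\begin{lem}\label{lem-dual}
For any potential $A$ of $B$ we have
\begin{equation}\label{dual}
\Habs(B)=\max\Bigl\{\int g\,A\cdot B\,dx \Bigm| g\colon\R^3\to[-1,1]\text{ measurable},\ \Div(gB)=0\Bigr\}.
\end{equation}
The integrals on the right do not depend on $A$. In particular $\abs{\cH(B)}\le\Habs(B)$.
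\end{lem}

\begin{proof}
Two potentials differ by a gradient $\nabla\vp=\cO(\rho)$. Subtract from $\vp$ one of its values on the shell $R\le\abs{x}\le2R$, cut off in this shell, and mollify. The gradient remains $\cO(\rho)$ uniformly in $R$, and $\rho\abs{B}\in L^1$. Hence $B\cdot\nabla\vp$ lies in the $L^1$ closure of $B\cdot\nabla C_c^\infty$. Thus $\Habs(B)$ is the $L^1$ distance from $A\cdot B$ to this subspace, and the Hahn--Banach theorem gives \eqref{dual}.
\end{proof}

We now introduce the weighted operator
\begin{equation}\label{weighted}
\cD_A=\rho^{-1/2}D_A\,\rho^{-1/2}=\cD_0-\rho^{-1}\sigma\cdot A
\end{equation}
with domain $\{u\in L^2\mid\cD_0u\in L^2\}$. The last term in \eqref{weighted} is bounded. A change of gauge conjugates $\cD_A$ by a scalar phase.

\begin{lem}\label{lem-op}
The operator $\cD_A$ is self-adjoint with compact resolvent, and $\ker\cD_A=\rho^{1/2}\ker D_A$. Moreover $s_j(\cD_0^{-1})\le Cj^{-1/3}$, and for $u=\rho^{1/2}\psi\in\dom\cD_0$ we have
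\begin{equation}\label{hardy}
\norm{\x^{\gamma-1}u}+\norm{\nabla\psi}+\norm{\psi}_{L^3}\le C\norm{\cD_0u}.
\end{equation}
\end{lem}

\begin{proof}
The kernel of $G=(\sigma\cdot P)^{-1}$ is bounded by $C\abs{x-y}^{-2}$, so $G\colon L^{3/2}\to L^3$. Since $\rho^{1/2}\in L^6$, the operator $G_\rho=\rho^{1/2}G\rho^{1/2}$ is bounded and self-adjoint. Cwikel's estimate \cite[Chapter~4]{Si} gives $s_j(\rho^{1/2}\abs{P}^{-1/2})\le Cj^{-1/6}$, hence $s_j(G_\rho)\le Cj^{-1/3}$. Clearly $\cD_0G_\rho=1$. If $u\in L^2$ and $\cD_0u=0$, then $\rho^{-1/2}u$ is a harmonic polynomial in $L^2(\rho\,dx)$, so $u=0$. Therefore $\cD_0=G_\rho^{-1}$.

We have $\psi=G\rho^{1/2}\cD_0u$, which bounds the last two terms in \eqref{hardy}. The first is bounded by the Stein--Weiss inequality \cite{SW}, which says that the kernel $\abs{x}^{\gamma/2-1}\abs{x-y}^{-2}\abs{y}^{-\gamma/2}$ defines a bounded operator on $L^2$.

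If $\cD_Au=0$, then $\psi=G(\sigma\cdot A\,\psi)\in L^3$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, $\psi\in L^p$ with $2\le p\le3$ implies $\psi\in L^q$ whenever $2\le q\le p$ and $\frac1q-\frac1p<\frac{\gamma-1}3$. After finitely many steps we get $\psi\in L^2$. The inclusion $\rho^{1/2}\ker D_A\subset\ker\cD_A$ is clear.
\end{proof}

A \emph{weight} is a Lipschitz function $W$ on $\R^3$, with values in the positive definite $2\times2$ matrices, which equals a scalar multiple of $\rho$ outside a compact set. We put
\begin{equation}\label{DW}
\cD_A^W=W^{-1/2}D_AW^{-1/2}=M\cD_AM,\qquad M=\rho^{1/2}W^{-1/2}.
\end{equation}
Since $M$ and $M^{-1}$ are bounded, $\cD_A^W$ is self-adjoint on $M^{-1}\dom\cD_0$, has compact resolvent, and its kernel has the same dimension as $\ker D_A$.

The product of the small eigenvalues is measured by
\begin{equation}
\Lambda(B)=\sum_j\log_+\frac1{\abs{\lambda_j}},
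\end{equation}
where the $\lambda_j$ are the eigenvalues of $\cD_A$. This is a continuous function from $\cF$ to $[0,\infty]$.

We shall use the magnetic Cwikel--Lieb--Rozenblum (CLR) bound \cite{AHS} in the following form. If $U\ge0$ and $\norm{(P-A)\vp}^2\le\int U\abs{\vp}^2$ on a space $\cV$ of compactly supported $H^1$ spinors, then $\dim\cV\le C\int U^{3/2}$, with an absolute constant $C$.

\section{Properties of the constant field operator}\label{sec-const}

In this section only, the field and the weight are constant.

\begin{lem}\label{lem-const}
Let $A\in C^1$ have constant curl $b$, let $W>0$ be a constant matrix, and let $\cD=W^{-1/2}D_AW^{-1/2}$. Let $f$ be a bounded Borel function supported in $[-1,1]$, and let $r>0$. There is a $2\times2$ matrix $m$ such that
\begin{equation*}
\Tr\bigl(h\Phi f(\cD/r)h\bigr)=\int h^2\tr(\Phi m)\,dx
\end{equation*}
for all real $h\in L^2\cap L^\infty$ and all bounded matrix functions $\Phi$. It satisfies
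\begin{equation}\label{m-formula}
m=\frac{r}{8\pi^2}\Bigl(\int f\Bigr)W^{1/2}\bigl(\abs{b}+\sigma\cdot b\bigr)W^{1/2}
+\cO\bigl(\norm{f}_{L^\infty}r^3\norm{W}^3\bigr),
\end{equation}
with an absolute constant in the remainder.
\end{lem}

\begin{proof}
Let $b\ne0$. After a rotation and a change of gauge we have $A=(0,\abs{b}x_1,0)$. Write $W=w+\sigma\cdot v$, where $\abs{v}<w$. The Fourier transform in $(x_2,x_3)$ decomposes $\cD$ into operators on $L^2(\R;\C^2)$ with compact resolvent. The fibre at $(\xi_2,\xi_3)$ is the translate by $\xi_2/\abs{b}$ of the fibre at $(0,\xi_3)$. Let $\lambda_j$ and $u_j$ be the eigenvalues and normalized eigenfunctions of the latter. Integration over $\xi_2$ gives the trace formula with
\begin{equation*}
m=\frac{\abs{b}}{4\pi^2}\int\sum_jf(\lambda_j/r)\Bigl(\int u_ju_j^*\,dx_1\Bigr)d\xi_3 .
\end{equation*}
For $\psi=W^{-1/2}u$ the eigenvalue equation reads $D_{A+\lambda v}\psi=\lambda w\psi$. The constants $\lambda v_1$ and $\lambda v_2$ are removed by a modulation and a translation in $x_1$. By the usual Landau level calculation, $\lambda$ is therefore an eigenvalue if and only if
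\begin{equation*}
\lambda w=\xi_3-\lambda v_3\qquad\text{or}\qquad
\lambda^2w^2=(\xi_3-\lambda v_3)^2+2n\abs{b}\quad\text{for some }n\ge1,
\end{equation*}
and these eigenvalues are simple.

In the first case $\sigma_3\psi=\psi$, so that $\int uu^*dx_1=\frac12(w+v_3)^{-1}W^{1/2}(1+\sigma_3)W^{1/2}$, while $d\xi_3=(w+v_3)\,d\lambda$. This gives the main term. In the second case there are at most two solutions for each $n$ and $\xi_3$, and $\abs{\lambda}\le r$ forces $2n\abs{b}\le r^2w^2$ and $\abs{\xi_3}\le2rw$. This gives the remainder.

For $b=0$ use the full Fourier transform. Only $\abs{\xi}\le2rw$ contributes.
\end{proof}

\section{The density of small eigenvalues}\label{sec-density}

In this section we fix a weight $W$ and a number $K\ge1$. We consider
\begin{equation*}
\cD=\cD_{TA}^W,\qquad \rt A=B,\quad\norm{B}_\cF\le K,
\end{equation*}
for large $T$. All estimates are uniform in $B$. By gauge invariance we may take $A=A_B$. Let $\nu(r)$ be the number of eigenvalues of $\cD$ in $[-r,r]$. We begin with the region far from the origin.

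\begin{lem}\label{lem-tail}
Let $R\ge1$ and $1\le s\le T$. Let $\cV\subset\dom\cD$ be a space of functions which vanish for $\abs{x}<R$ and satisfy $\norm{\cD u}\le s\norm{u}$. Then
\begin{equation*}
\dim\cV\le C\bigl(T^{3/2}R^{-3(\gamma-1)/2}+s^3+T\bigr).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{DW} we may assume $W=\rho$, at the cost of a constant factor in $s$. For $u\in\cV$ we have $\norm{\cD_0u}\le CT\norm{u}$, so $\norm{\x^{\gamma-1}u}\le CT\norm{u}$ by \eqref{hardy}. Choose a cutoff $\theta$ which equals $1$ for $\x\le e^T$, vanishes for $\x\ge e^{2T}$, and satisfies $\abs{\nabla\theta}\le CT^{-1}\x^{-1}$. Then $\norm{\theta u}\ge\frac12\norm{u}$ and $\norm{[\cD,\theta]u}\le C\norm{u}$. Hence $\norm{\cD\theta u}\le Cs\norm{\theta u}$.

For any $\vp\in H^1_{\rm loc}$ we have
\begin{equation}\label{conj}
\cD_{TA}(\rho\vp)=D_{TA}\vp-\tfrac i2(\sigma\cdot\nabla\log\rho)\vp .
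\end{equation}
Taking $\vp=\rho^{-1}\theta u$ and using \eqref{pauli} we obtain
\begin{equation*}
\norm{(P-TA)\vp}^2\le C\int_{R\le\abs{x}\le e^{2T}}\bigl(T\abs{B}+s^2\rho^2+\x^{-2}\bigr)\abs{\vp}^2dx .
\end{equation*}
The map $u\mapsto\vp$ is injective, so the CLR bound proves the claim.
\end{proof}

\begin{prop}\label{prop-weyl}
For large $T$ and $T^{1/2-\delta}\le r\le T^{1/2}$ we have
\begin{equation}\label{nu-bound}
\nu(r)\le CTr .
\end{equation}
If $f\in C_c^\infty(\R)$ and $\Phi$ is a bounded continuous matrix function, then
\begin{equation}\label{local-weyl}
\Tr\bigl(\Phi f(\cD/r)\bigr)=\frac{Tr}{8\pi^2}\Bigl(\int f\Bigr)\int\tr\bigl(W^{1/2}\Phi W^{1/2}(\abs{B}+\sigma\cdot B)\bigr)dx+o(Tr)
\end{equation}
as $T\to\infty$ and $rT^{-1/2}\to0$ in this range, uniformly for $\norm{B}_\cF\le K$.
\end{prop}

\begin{proof}
Put $\ell=T^{-1/3}$, $R=T^{1/40}$ and $\eps=T^{-1/12}$. Then $R^2T^{1/3}\le\eps r$.

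\smallskip
\emph{Step 1: freezing the coefficients.} For $\abs{y}\le3R$ let
\begin{equation*}
A_y(x)=A(x)-\int_0^1s\bigl(B(y+s(x-y))-B(y)\bigr)\,ds\wedge(x-y).
\end{equation*}
Then $\rt A_y=B(y)$, and $\abs{A-A_y}\le C\ell^2$ on the ball $Q_y=\{\abs{x-y}\le\ell\}$. Let
\begin{equation*}
\cD_y=W(y)^{-1/2}D_{TA_y}W(y)^{-1/2}.
\end{equation*}
On $Q_y$ the matrix $W^{-1/2}$ and its gradient are $\cO(\rho(y)^{-1/2})$. For $v\in H^1$ supported in $Q_y$ this gives
\begin{equation*}
\norm{(\cD-\cD_y)v}\le C\rho(y)^{-1}\bigl(\ell\norm{(P-TA_y)v}+T\ell^2\norm{v}\bigr).
\end{equation*}
By \eqref{pauli} we also have $\norm{(P-TA_y)v}\le C\rho(y)\norm{\cD_yv}+CT^{1/2}\norm{v}$. Since $\rho(y)^{-1}\le CR^2$, it follows that
\begin{equation}\label{freeze}
\norm{(\cD-\cD_y)v}\le C\eps\bigl(\norm{\cD_yv}+r\norm{v}\bigr).
\end{equation}
Take a real $g\in C_c^\infty(\{\abs{x}<1\})$ with $\norm{g}=1$. Put $g_y(x)=\ell^{-3/2}g((x-y)/\ell)$ and $h_y=\ell^{-3/2}\one_{Q_y}$. The commutators $[\cD,g_y]$ and $[\cD_y,g_y]$ are multiplication operators, bounded pointwise by $CR^2\ell^{-1}h_y\le C\eps rh_y$.

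\smallskip
\emph{Step 2: coherent states.} For a fixed $L\ge1$ define
\begin{equation*}
E=\one(\abs{\cD}\le r),\qquad E_y=\one(\abs{\cD_y}\le Lr),\qquad
\Gamma=\int_{\abs{y}\le3R}g_yE_yg_y\,dy .
\end{equation*}
Then $0\le\Gamma\le1$. Lemma~\ref{lem-const} and $r^2\le T$ imply
\begin{equation}\label{ky}
\norm{h_yE_y}_\HS^2\le C_LTr\langle y\rangle^{-2\gamma-1},\qquad \Tr\Gamma\le C_LTr .
\end{equation}
Let $0\le\chi\le1$ vanish for $\abs{x}\le R$, equal $1$ for $\abs{x}\ge2R$, and satisfy $\abs{\nabla\chi}\le C/R$. Let $u\in\ran E$. By \eqref{freeze} we have $\norm{\cD_yg_yu}\le2\norm{g_y\cD u}+Cr\norm{h_yu}$, and therefore
\begin{equation*}
\ip{u}{(1-\Gamma)u}\le\norm{\chi u}^2+(Lr)^{-2}\int_{\abs{y}\le3R}\norm{\cD_yg_yu}^2dy
\le\norm{\chi u}^2+CL^{-2}\norm{u}^2 .
\end{equation*}
On the spectral subspace where $E\chi^2E\ge L^{-2}$ we have $\norm{u}\le L\norm{\chi u}$, so that
\begin{equation*}
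\norm{\cD\chi u}\le(r+CR)\norm{u}\le2Lr\norm{\chi u}.
\end{equation*}
Lemma~\ref{lem-tail} bounds the dimension of this subspace by $C_L(T^{3/2-3\delta/2}+r^3)$. The remaining eigenvalues contribute at most $L^{-2}\nu(r)$ to $\Tr E\chi^2E$. Hence
\begin{equation}\label{defect}
\Tr\bigl((1-\Gamma)E\bigr)\le CL^{-2}\nu(r)+C_L\bigl(T^{3/2-3\delta/2}+r^3\bigr).
\end{equation}
Since $\nu(r)\le\Tr\Gamma+\Tr((1-\Gamma)E)$, a large fixed $L$ gives \eqref{nu-bound}.

\smallskip
\emph{Step 3: the asymptotics.} Rescaling $r$, we may assume $\supp f\subset[-1,1]$. By \eqref{nu-bound} and \eqref{defect},
\begin{equation}\label{drop}
\bigl|\Tr\bigl(\Phi f(\cD/r)(1-\Gamma)\bigr)\bigr|
\le C\norm{E}_\HS\norm{E(1-\Gamma)}_\HS\le\bigl(CL^{-1}+o(1)\bigr)Tr .
\end{equation}
By Step 1 the operator $Y=(\cD g_y-g_y\cD_y)E_y$ satisfies $\norm{Y}_\HS\le C_L\eps r\norm{h_yE_y}_\HS$. Duhamel's formula gives $\norm{e^{is\cD}g_yE_y-g_yE_ye^{is\cD_y}}_\HS\le\abs{s}\norm{Y}_\HS$. Hence, by Fourier inversion,
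\begin{equation*}
\norm{f(\cD/r)g_yE_y-g_yf(\cD_y/r)}_\HS\le C_L\eps\norm{h_yE_y}_\HS .
\end{equation*}
Together with \eqref{ky} this yields
\begin{equation*}
\Tr\bigl(\Phi f(\cD/r)\Gamma\bigr)=\int_{\abs{y}\le3R}\Tr\bigl(g_y\Phi f(\cD_y/r)g_y\bigr)dy+\cO_L(\eps Tr).
\end{equation*}
We evaluate the integrand by Lemma~\ref{lem-const} with $b=TB(y)$. The remainder in \eqref{m-formula} contributes $\cO(r^3\int\rho^3)=o(Tr)$. In the main term we use $\int g_y^2\Phi\,dx\to\Phi(y)$ and dominated convergence, with the majorant $CK\langle y\rangle^{-2\gamma-1}$. Letting $L\to\infty$ in \eqref{drop} completes the proof.
\end{proof}

\section{Helical perturbations}\label{sec-helical}

Let $(\varrho,\vartheta,x_3)$ be cylindrical coordinates. For $n\ge1$ choose a smooth rotation invariant cutoff $0\le\chi_n\le1$ which equals $1$ on $\{\varrho\ge2^{1-n},\ \abs{x}\le2^n\}$, is supported in $\{\varrho\ge2^{-n},\ \abs{x}\le2^{n+1}\}$, and satisfies $\abs{\partial^\alpha\chi_n}\le C_\alpha2^{n\abs{\alpha}}$. With $k=2^{10n}$ we define
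\begin{equation}
a_n=\sqrt{k\rho}\;\chi_n\,\bigl(\cos(kx_3+\vartheta),\ \sin(kx_3+\vartheta),\ 0\bigr),\qquad b_n=\rt a_n .
\end{equation}
These fields are axisymmetric, and every Schwartz seminorm of $a_n$ grows at most exponentially in $n$. A direct calculation gives
\begin{equation}\label{an-hel}
a_n\cdot b_n=-k\abs{a_n}^2 .
\end{equation}
In particular $\norm{b_n}_\cF\ge ck^{3/2}$. We put $n(T)=\lceil9(\gamma-1)^{-1}\log_2T\rceil$, and we use \eqref{weighted} also for complex potentials.

\begin{lem}\label{lem-helical}
Let $\abs{A}\le KT\rho$, $n=n(T)$ and $\zeta\in\C$ with $\abs{\zeta}\le2$. Put $M_\zeta=1-\zeta k^{-1}\sigma\cdot a_n$. Then
\begin{equation}\label{factor}
\cD_{A+\zeta a_n}M_\zeta=\cD_A+\zeta^2+\cE(\zeta),\qquad
\norm{\cE(\zeta)(\cD_A+i)^{-1}}\le C_KT^{-1},
\end{equation}
where $\cE(\zeta)$ is a polynomial in $\zeta$.
\end{lem}

\begin{proof}
Write $\sigma\cdot a_n=k^{1/2}Y$, where $Y=\rho^{1/2}\chi_nS$ and $S=\sigma_1\cos(kx_3+\vartheta)+\sigma_2\sin(kx_3+\vartheta)$. Since $S^2=1$, the identity in \eqref{factor} holds with
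\begin{equation*}
\cE(\zeta)=-\zeta k^{-1/2}\rho^{-1/2}(D_A+k)Y\rho^{-1/2}+\zeta^2(\chi_n^2-1).
\end{equation*}
The key relation is $-i\sigma_3\partial_3S=-kS$. It shows that the terms of order $k$ in $(D_A+k)Y$ cancel. For $u=\rho^{1/2}\psi$ we are left with
\begin{equation*}
\abs{\rho^{-1/2}(D_A+k)Y\psi}\le C\bigl(\abs{\nabla\psi}+(2^n+\abs{A})\abs{\psi}\bigr)\one_{\abs{x}\le2^{n+1}} .
\end{equation*}
By \eqref{hardy} the $L^2$ norm of this function is at most $C_K(4^n+T)\norm{\cD_0u}$. Also
\begin{equation*}
\norm{(1-\chi_n^2)u}\le\norm{(1-\chi_n^2)\rho^{1/2}}_{L^6}\norm{\psi}_{L^3}\le C2^{-n(\gamma-1)/3}\norm{\cD_0u}.
\end{equation*}
Finally, $\norm{\cD_0u}\le C_KT\norm{(\cD_A+i)u}$. Thus the norm in \eqref{factor} is at most $C_KT^22^{-n(\gamma-1)/3}\le C_KT^{-1}$.
\end{proof}

The error in \eqref{factor} can be much larger than $\zeta^2$ for the very small real $\zeta$ that we need. Analyticity in $\zeta$ overcomes this.

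\begin{prop}\label{prop-average}
Let $K\ge1$, let $T$ be large depending on $K$, and let $n=n(T)$. Let $\xi$ be a real random variable with a density bounded by $p_*\ge2$. Then for all $B\in\cF$
\begin{equation}\label{average}
\mathbb E\Bigl[\Lambda(B+\xi b_n)\,\one\bigl(\norm{B+\xi b_n}_\cF\le KT\bigr)\Bigr]\le C_K\,T^{3/2-\delta}\log p_* .
\end{equation}
\end{prop}

\begin{proof}
Translating $\xi$, we may assume $\norm{B}_\cF\le KT$. Then only $\abs{\xi}\le2KT/\norm{b_n}_\cF\le\frac12$ contributes. Let $A=A_B$ and $\Pi=\one(\abs{\cD_A}\le16)$. By \eqref{nu-bound} the rank $m$ of $\Pi$ is at most $C_KT^{3/2-\delta}$.

Let $L(\zeta)=\cD_{A+\zeta a_n}M_\zeta$ and $\widetilde L(\zeta)=L(\zeta)+16i\Pi$. We take $T$ so large that the norm in \eqref{factor} is at most $\frac18$. Then
\begin{equation*}
\norm{(\zeta^2+\cE(\zeta))(\cD_A+16i\Pi)^{-1}}\le\tfrac12 .
\end{equation*}
Hence $\widetilde L(\zeta)^{-1}$ is holomorphic for $\abs{\zeta}<2$, with norm at most $\frac18$. On $\ran\Pi$ define
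\begin{equation*}
Z(\zeta)=1-16i\,\Pi\widetilde L(\zeta)^{-1}\Pi,\qquad\text{so that }\norm{Z(\zeta)}\le3 .
\end{equation*}
The operator $L$ is invertible if and only if $Z$ is, and in that case
\begin{equation}\label{woodbury}
L^{-1}=\widetilde L^{-1}+16i\,\widetilde L^{-1}\Pi Z^{-1}\Pi\widetilde L^{-1},\qquad
Z^{-1}=1+16i\,\Pi L^{-1}\Pi .
\end{equation}
The matrix function $M_\zeta$ is smooth, equals $1$ outside a compact set, and satisfies $\norm{M_\zeta-1}\le\frac12$. So the singular values of $\cD_{A+\zeta a_n}^{-1}=M_\zeta L^{-1}$ are at most $\frac14+\frac12s_j(Z^{-1})$ for $j\le m$, and at most $\frac14$ for $j>m$. Since $s_j(Z^{-1})\ge\frac13$, we get for real $\zeta$
\begin{equation*}
\Lambda(B+\zeta b_n)\le\sum_{j=1}^m\log\bigl(3s_j(Z(\zeta)^{-1})\bigr)=-\log\bigl|\det\tfrac13Z(\zeta)\bigr|\eqqcolon h(\zeta).
\end{equation*}
The function $h$ is non-negative and superharmonic in the disc $\abs{\zeta}<2$. At $\zeta_0=e^{i\pi/4}$ we have $L=\cD_A+i+\cE$, so $\norm{L^{-1}}\le2$. By \eqref{woodbury} this gives $h(\zeta_0)\le m\log99$.

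Let $p$ be the density of $\xi$. It remains to prove that
\begin{equation}\label{potential}
\int_{-1/2}^{1/2}h(s)p(s)\,ds\le Ch(\zeta_0)\log p_* .
\end{equation}
By the Riesz decomposition, $h$ is the sum of a non-negative harmonic function and of Green functions $G(\cdot,w)$ of the disc. It suffices to check \eqref{potential} for each summand. For the harmonic part, and for $G(\cdot,w)$ with $\abs{w}>\frac32$, it follows from Harnack's inequality. For $\abs{w}\le\frac32$ we have $G(\zeta_0,w)\ge c>0$ and $G(s,w)\le\log(4/\abs{s-w})$. The integral of the last function against $p$ over $[-\frac12,\frac12]$ is at most $C\log p_*$.
\end{proof}

We can now say which random perturbations are allowed. Fix a countable set $\cT$ of axisymmetric $C_c^\infty$ potentials with non-zero curl, with the following property: each non-zero continuous axisymmetric vector field of compact support is a uniform limit of elements of $\cT$ supported in any given neighbourhood of its support.

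\begin{defn}\label{def-diffuse}
A random element $\omega$ of a separable closed subspace of $\cF$ is \emph{diffuse} if it has the following two properties.
\begin{itemize}
\item[(D1)] For each $n$ we can write $\omega=\omega'+\xi b_n$, where $\xi$ is independent of $\omega'$ and has a density bounded by $e^{Cn^2}$, with $C$ independent of $n$.
\item[(D2)] If $a,a'\in\cT$ have disjoint supports, we can write $\omega=\omega'+\xi\rt a+\xi'\rt a'$, where $(\xi,\xi')$ is independent of $\omega'$ and has a density.
\end{itemize}
A statement holds for \emph{almost every} $B\in\cF$ if it holds almost surely for $B=B_*+\omega$, for every $B_*\in\cF$ and every diffuse $\omega$. For $\Fax$ we require $B_*$ and $\omega$ to be axisymmetric.
\end{defn}

Property (D2) is used only in Section~\ref{sec-ax}.

\begin{rem}
Here are two classes of diffuse fields.

(1) Let $\omega$ be a centred Gaussian field whose Cameron--Martin space contains the curls of all axisymmetric Schwartz potentials. By the closed graph theorem the Cameron--Martin norm of $b_n$ grows at most exponentially in $n$. Both properties follow from the splitting of a Gaussian measure along a finite dimensional subspace of its Cameron--Martin space.

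(2) Enumerate $\cT=\{a_n'\}$, let $\xi_n,\xi_n'$ be independent and uniform on $[-1,1]$, and put
\begin{equation*}
\omega=\eps\sum_{n\ge1}\bigl(2^{-n^2}\xi_nb_n+c_n\xi_n'\rt a_n'\bigr),
\end{equation*}
where $\eps>0$ is arbitrary and $c_n>0$ decreases sufficiently fast. The law of $\omega$ has compact support in the Schwartz space. The exceptional sets in our proofs are Borel. Hence our statements hold on prevalent sets \cite{HSY}, not only in $\cF$ or $\Fax$ but also in the corresponding spaces of Schwartz fields.
\end{rem}

\section{Main results}\label{sec-main}

For $B_0,B\in\cF$ with potentials $A_0,A$ we put
\begin{equation*}
N(T)=\sum_{0\le t\le T}\dim\ker D_{A_0+tA}\in[0,\infty].
\end{equation*}
Thus $N=N_B$ if $B_0=0$. We first state the deterministic result.

\begin{thm}\label{thm-det}
For all $B_0,B\in\cF$ we have
\begin{equation}\label{lower}
\liminf_{T\to\infty}\frac{N(T)}{T^2}\ge\frac{\abs{\cH(B)}}{8\pi^2}.
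\end{equation}
If for some $t_0\ge0$
\begin{equation}\label{criterion}
\int_{t_0}^T\Lambda(B_0+tB)\,dt=o(T^{5/2})\quad\text{as }T\to\infty,
\end{equation}
then also
\begin{equation}\label{upper}
\limsup_{T\to\infty}\frac{N(T)}{T^2}\le\frac{\Habs(B)}{8\pi^2}.
\end{equation}
\end{thm}

In the proof we apply Proposition~\ref{prop-weyl} to the fields $(B_0+tB)/T$ with $0\le t\le T$. They lie in a bounded subset of $\cF$.

\begin{proof}[Proof of \eqref{lower}]
Write $\cD(t)=\cD_{A_0+tA}=\cD(0)-tV$, where $V=\rho^{-1}\sigma\cdot A$. By \cite[Theorem~VII.3.9]{Ka} there is an orthonormal basis of eigenfunctions $u_k(t)$ with eigenvalues $\lambda_k(t)$, all real analytic in $t$. We have $\lambda_k'=-\ip{u_k}{Vu_k}$, and $N(T)$ is the total number of zeros of the $\lambda_k$ in $[0,T]$.

Fix $0\le f\in C_c^\infty(-1,1)$ with $\int f=1$, and let $F(s)=\int_{-\infty}^sf$. Then $\abs{F-\one_{(0,\infty)}}\le\one_{(-1,1)}$. Let $\mu>0$, and let $q$ be a Lipschitz function on $\{t\in[t_1,t_2]\mid\abs{\lambda_k(t)}\le\mu\}$ with $\abs{q}\le1$. Integrating the contribution of $F-\one_{(0,\infty)}$ by parts, we get
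\begin{equation}\label{parts}
\Bigl|\int_{t_1}^{t_2}q\,\frac{d}{dt}F\Bigl(\frac{\lambda_k}\mu\Bigr)dt\Bigr|
\le\#\{t\in[t_1,t_2]\mid\lambda_k(t)=0\}+\sum_{i=1,2}\one_{\abs{\lambda_k(t_i)}\le\mu}+\int_{\abs{\lambda_k}\le\mu}\abs{q'}\,dt .
\end{equation}
Take $q=1$ and $\mu=r=T^{1/2-\delta}$, and sum over $k$. By \eqref{nu-bound},
\begin{equation*}
\frac1r\Bigl|\int_0^T\Tr\bigl(Vf(\cD(t)/r)\bigr)dt\Bigr|\le N(T)+CTr .
\end{equation*}
By \eqref{local-weyl} the trace equals $\frac{r}{4\pi^2}\int A\cdot(B_0+tB)\,dx+o(Tr)$, uniformly in $t$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $\eps>0$ and choose $A$ with $\int\abs{A\cdot B}<\Habs(B)+\eps$.

\smallskip
\emph{Step 1: the weight.} On $\{B\ne0\}$ let $e=B/\abs{B}$ and $p_\pm=\frac12(1\pm\sigma\cdot e)$. With respect to $p_\pm$ the matrix $\sigma\cdot A$ has diagonal entries $\pm A\cdot e$ and off-diagonal entries of modulus at most $\abs{A}$. Hence for every $\eta>0$
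\begin{equation*}
\pm\sigma\cdot A\le W_\eta\coloneqq\abs{A\cdot e}+\eta+\eta^{-1}\abs{A}^2p_- .
\end{equation*}
Take $K>0$ with $\abs{A}\le K\rho$, and $\theta\in C_c^\infty(\{B\ne0\})$ with $0\le\theta\le1$. Then $W=\theta W_\eta+(1-\theta)K\rho$ is a weight with $\pm\sigma\cdot A\le W$. Since $p_+p_-=0$, we have
\begin{equation*}
I\coloneqq\frac12\int\tr\bigl(W(\abs{B}+\sigma\cdot B)\bigr)
\le\int\abs{A\cdot B}+\eta\int\theta\abs{B}+K\int(1-\theta)\rho\abs{B}.
\end{equation*}
Choosing first $\theta$ and then $\eta$, we arrange that $I\le\Habs(B)+2\eps$. The family $\cD(t)=\cD^W_{A_0+tA}$ now has the form $\cD(0)-tV$ with $\norm{V}\le1$. Let $\nu_t(s)$ be the number of its eigenvalues in $[-s,s]$.

\smallskip
\emph{Step 2: Weyl's inequality.} By \eqref{criterion} the operator $\cD(\tau)$ is invertible for almost all $\tau\ge t_0$. For such $\tau$ we have
\begin{equation*}
\ker\cD(t)=\ker\bigl(1-(t-\tau)\cD(\tau)^{-1}V\bigr),\qquad s_j(\cD(\tau)^{-1}V)\le s_j(\cD(\tau)^{-1}).
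\end{equation*}
By Weyl's inequality \cite[Chapter~1]{Si}, the eigenvalues $z_j$ and singular values $s_j$ of a compact operator satisfy $\sum\log_+(r\abs{z_j})\le\sum\log_+(rs_j)$ for all $r>0$. Therefore
\begin{equation}\label{weyl-ineq}
\sum_{t\in\R}\dim\ker\cD(t)\,\log_+\frac r{\abs{t-\tau}}\le\int_0^r\nu_\tau(s)\,\frac{ds}s .
\end{equation}
For one fixed $\tau$, Lemma~\ref{lem-op} gives $\nu_\tau(s)\le Cs^3$. Thus \eqref{weyl-ineq} recovers the bound $N(r)=\cO(r^3)$.

\smallskip
\emph{Step 3: averaging over $\tau$.} Let $r_0=T^{1/2-\delta}$. By \eqref{criterion} we can choose $r=r(T)$ such that
\begin{equation*}
r=o(T^{1/2}),\qquad r_0\log T=o(r),\qquad\int_{t_0}^T\Lambda(B_0+\tau B)\,d\tau=o(T^2r).
\end{equation*}
For $\tau\le T$ we split the integral in \eqref{weyl-ineq} into three parts. By \eqref{DW} there is a constant $c>0$ such that the part over $[0,c]$ is at most $\Lambda(B_0+\tau B)$. By \eqref{nu-bound} the part over $[c,r_0]$ is $\cO(Tr_0\log T)=o(Tr)$. For $r_0\le s\le r$ we use \eqref{local-weyl} with $\Phi=1$ and with $f$ approximating $\one_{[-1,1]}$ from above. This gives
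\begin{equation*}
\nu_\tau(s)\le\frac{s}{2\pi^2}\bigl(\tau I+o(T)\bigr),
\end{equation*}
uniformly in $s$ and $\tau$.

Now integrate \eqref{weyl-ineq} over $\tau\in[t_0,T]$. Since $\int_\R\log_+(r/\abs{s})\,ds=2r$, we obtain
\begin{equation*}
2r\bigl(N(T-r)-N(t_0+r)\bigr)\le\frac{rT^2I}{4\pi^2}+o(T^2r).
\end{equation*}
Here $N(t_0+r)=\cO(T^{3/2})$ by Step 2. Thus $\limsup N(T)/T^2\le I/(8\pi^2)$, and $\eps\to0$ gives \eqref{upper}.
\end{proof}

\begin{thm}\label{thm-ae}
\
\begin{itemize}
\item[\textup{(1)}] Let $B_0\in\cF$, for instance $B_0=0$. For almost every $B\in\cF$ we have $\cH(B)\ne0$ and
\begin{equation}\label{two-sided}
\frac{\abs{\cH(B)}}{8\pi^2}\le\liminf_{T\to\infty}\frac{N(T)}{T^2}
\le\limsup_{T\to\infty}\frac{N(T)}{T^2}\le\frac{\Habs(B)}{8\pi^2}.
\end{equation}
\item[\textup{(2)}] Let $B\in\cF$ be arbitrary. Then \eqref{two-sided} holds for almost every $B_0\in\cF$.
\end{itemize}
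\end{thm}

\begin{proof}
Let $\omega$ be diffuse. In the two cases the field at coupling $t$ is $B(t)=B_0+t(B_*+\omega)$ and $B(t)=B_*+\omega+tB$, respectively. Fix $K$. On the event $\norm{\omega}_\cF\le K$ we have $\norm{B(t)}_\cF\le K't$ for $t\ge1$.

Use (D1) with $n=n(t)$ and condition on $\omega'$. The coefficient of $b_n$ is $t\xi$ or $\xi$, and its density is at most $\exp(C\log^2t)$. Proposition~\ref{prop-average} therefore gives
\begin{equation*}
\mathbb E\bigl[\Lambda(B(t))\,\one(\norm{\omega}_\cF\le K)\bigr]\le C_Kt^{3/2-\delta}\log^2t,\qquad t\ge t_0(K).
\end{equation*}
Since $K$ is arbitrary, almost surely $\int_{t_0}^\infty\Lambda(B(t))\,t^{-5/2}dt<\infty$ for some $t_0$. This implies \eqref{criterion}, and Theorem~\ref{thm-det} applies.

Finally, by \eqref{an-hel} the helicity of $B_*+\omega'+\xi b_1$ is a polynomial of exact degree two in $\xi$. So it is almost surely non-zero.
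\end{proof}

\begin{cor}
Let $B\in\cF$. Assume that $A\cdot B$ does not change sign for some potential $A$, or that the flow of $B$ on $\{B\ne0\}$ is ergodic. Then for almost every $B_0\in\cF$
\begin{equation*}
N(T)=\frac{\abs{\cH(B)}}{8\pi^2}\,T^2+o(T^2).
\end{equation*}
\end{cor}

\begin{proof}
In both cases $\Habs(B)=\abs{\cH(B)}$. In the first this is immediate. In the second, the functions $g$ in \eqref{dual} are invariant under the flow, hence almost everywhere constant on $\{B\ne0\}$.
\end{proof}

\begin{rem}
Let $B$ be the Erd\H os--Solovej field obtained by pulling back a two-form $\beta$ from $S^2$. The circulation of $A$ along every Hopf circle is $\pm\int\beta$, so $\Habs(B)=\abs{\int\beta}\int\abs{\beta}$. Thus \cite[Theorem~1.1]{El2}, which assumes $\int\beta\ne0$, says that \eqref{intro-ax} holds for these fields.

The same class shows that the exceptional set in Theorem~\ref{thm-ae}(2) is not empty in general. By \cite{ES1} every such field with $\int\beta=3\pi$ has a zero mode. If $B_0$ is of this kind and $B$ has $\int\beta=0$, then $B_0+tB$ has a zero mode for every $t$.
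\end{rem}

\section{Axisymmetric fields}\label{sec-ax}

In this section $B_0=0$. We show that in the axisymmetric class the upper bound is typically attained.

\begin{thm}\label{thm-ax}
For almost every $B\in\Fax$ we have
\begin{equation*}
\lim_{T\to\infty}\frac{N_B(T)}{T^2}=\frac{\Habs(B)}{8\pi^2}.
\end{equation*}
\end{thm}

For $B\in\Fax$ the potential $A=A_B$ is axisymmetric. The flux function $\Psi=x_1A_2-x_2A_1$ vanishes on the axis, tends to zero at infinity, and satisfies
\begin{equation}\label{flux}
\nabla\Psi=(e_3\wedge x)\wedge B .
\end{equation}
In particular $\Psi\in C^2$. We call a bounded open set $U$ \emph{resonant} at $t$ if
\begin{equation*}
\norm{D_{tA}\psi}<t^{-20}\norm{\psi}\quad\text{for some }\psi\in H_0^1(U;\C^2).
\end{equation*}
This notion is gauge invariant.

\begin{lem}\label{lem-nonres}
Almost every $B\in\Fax$ has the following properties.
\begin{itemize}
\item[\textup{(1)}] $\nabla\Psi\ne0$ almost everywhere.
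\item[\textup{(2)}] If $\Omega,\Omega'$ are disjoint compact rotation invariant subsets of $\{B\ne0\}$, then for all sufficiently large $t$ their interiors are not both resonant at $t$.
\end{itemize}
\end{lem}

\begin{proof}
The flux function of $b_n$ is $\varrho\sqrt{k\rho}\,\chi_n\sin kx_3$. Its gradient is non-zero almost everywhere on $\{\chi_n=1\}$. So by (D1), for almost every $x$ the probability of $\nabla\Psi(x)=0$ is zero. Fubini's theorem gives part (1).

Given $\Omega,\Omega'$, we can find $a,a'\in\cT$ with disjoint supports, and finite unions of rational balls $U\supset\Omega$ and $U'\supset\Omega'$, such that
\begin{equation}\label{positive}
a\cdot B>0\ \text{ on }\overline U,\qquad a'\cdot B>0\ \text{ on }\overline{U'}.
\end{equation}
There are countably many quadruples $(a,a',U,U')$, and we fix one. By (D2) it suffices to prove the following. If $B$ satisfies \eqref{positive}, then there is $s_0>0$ such that, for almost all $(s,s')\in[-s_0,s_0]^2$, the couplings at which both $U$ and $U'$ are resonant for the potential $A+sa+s'a'$ form a bounded set. Note that resonance of $U$ depends only on $s$, and resonance of $U'$ only on $s'$.

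Let $B_s=B+s\rt a$ and $D^s=D_{t(A+sa)}$, and let $\psi\in H_0^1(U)$. For each constant unit vector $e$, the commutator of the components of $P-t(A+sa)$ orthogonal to $e$ gives
\begin{equation*}
\norm{(P-t(A+sa))\psi}^2\ge t\int(e\cdot B_s)\abs{\psi}^2 .
\end{equation*}
Localize to balls of radius $t^{-1/3}$ by the IMS formula, and take $e$ parallel to $B_s$ at the centre of each ball. By \eqref{pauli} this yields
\begin{equation*}
t\,\ip{\psi}{(\abs{B_s}-\sigma\cdot B_s)\psi}\le\norm{D^s\psi}^2+Ct^{2/3}\norm{\psi}^2 .
\end{equation*}
If $s_0$ is small and $C$ is large, then $\sigma\cdot a+C(\abs{B_s}-\sigma\cdot B_s)$ is uniformly positive on $\overline U$, by \eqref{positive}. Hence, for large $t$,
\begin{equation}\label{aligned}
\ip{\psi}{\sigma\cdot a\,\psi}\ge c\norm{\psi}^2-Ct^{-1}\norm{D^s\psi}^2 .
\end{equation}

Let $\eps=C_0t^{-20}$ with a fixed $C_0$. Let $Z_t$ be the set of $s\in[-s_0,s_0]$ for which some normalized $\psi\in H_0^1(U)$ satisfies $\norm{D^s\psi}<\eps$. Suppose that $s_1,\dots,s_p\in Z_t$, with $p\le t^2$, lie in an interval of length $t^{-2}$ and have mutual distances at least $t^2\eps$. Let $\psi_1,\dots,\psi_p$ be the corresponding functions. Since $D^{s_i}-D^{s_l}=t(s_l-s_i)\sigma\cdot a$, we have $\abs{\ip{\psi_i}{\sigma\cdot a\,\psi_l}}\le2t^{-3}$ for $i\ne l$. For $\psi=\sum z_i\psi_i$ this and \eqref{aligned} imply
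\begin{equation*}
\norm{\psi}\ge c\abs{z},\qquad\text{while}\qquad\norm{D^{s_1}\psi}\le Ct^{-1}\sum\abs{z_i}\le C\abs{z}.
\end{equation*}
By \eqref{pauli} and the CLR bound, $p\le Ct^{3/2}$. So for large $t$ every $t^2\eps$-separated subset of $Z_t$ in an interval of length $t^{-2}$ has fewer than $t^2$ points. It follows that $\abs{Z_t}\le Ct^6\eps\le Ct^{-14}$. The same holds for the set $Z_t'$ associated with $U'$.

Put $t_m=m^{1/21}$, so that $t_{m+1}-t_m\le t_m^{-20}$. If $C_0$ is large, simultaneous resonance at some $t\in[t_m,t_{m+1}]$ implies $(s,s')\in Z_{t_m}\times Z'_{t_m}$. This set has measure $\cO(m^{-4/3})$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ax}]
The upper bound is contained in Theorem~\ref{thm-ae}. We prove the lower bound for every $B$ with the two properties of Lemma~\ref{lem-nonres}.

\smallskip
\emph{Step 1: flux surfaces.} The set $O$ of non-zero regular values of $\Psi$ is open. It has full measure by Sard's theorem, applied in a meridian half-plane. By property (1) the set $\Psi^{-1}(O)$ has full measure as well. Take finitely many disjoint compact intervals in $O$, and let $\Omega_1,\dots,\Omega_p$ be the components of their preimage. Each $\Omega_i$ is compact, rotation invariant, and fibred by connected level surfaces of $\Psi$.

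Averaging over rotations, we may take a maximizer $g_*$ in \eqref{dual} to be rotation invariant. It is then annihilated by the vector fields $B$ and $e_3\wedge x$. By \eqref{flux} these span the tangent planes of the level surfaces, so $g_*$ is a function of $\Psi$ on each $\Omega_i$. Exhausting $O$ and approximating these functions, we see that it suffices to prove
\begin{equation}\label{ax-goal}
\liminf_{T\to\infty}\frac{N_B(T)}{T^2}\ge\frac1{8\pi^2}\Bigl|\int g\,A\cdot B\Bigr|,\qquad g=\sum_i\one_{\Omega_i}\phi_i(\Psi),
\end{equation}
where each $\phi_i$ is smooth, has values in $[-1,1]$, and is supported in the interior of $\Psi(\Omega_i)$.

Let $\Sigma$ be a finite union of compact intervals in the interior of $\bigcup\Psi(\Omega_i)$ which contains all $\supp\phi_i$. For a small $\eta>0$ choose smooth rotation invariant cutoffs $\chi_i$, supported in the interior of $\Omega_i$, such that $\sum\chi_i=1$ wherever $\dist(\Psi,\Sigma)\le\eta$.

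\smallskip
\emph{Step 2: localization of eigenfunctions.} We use the notation $\cD(t),V,\lambda_k,u_k,f,F$ from the proof of \eqref{lower}. The angular momentum $J=(x\wedge P)_3+\frac12\sigma_3$ commutes with $\cD(t)$, so we may assume $Ju_k=j_ku_k$. Let
\begin{equation*}
T^{3/4}\le t\le T,\qquad r=T^{1/2-\delta},\qquad s=T^{-21}.
\end{equation*}
If $J\vp=j\vp$, then
\begin{equation}\label{angular}
\bigl(x\wedge(P-tA)\bigr)_3\,\vp=\bigl(j-t\Psi-\tfrac12\sigma_3\bigr)\vp .
\end{equation}
Let $v=\rho\vp\in\dom\cD_0$ satisfy $Jv=jv$ and be supported in $\{\abs{\Psi-j/t}\ge\eta/2\}$. Then \eqref{angular} gives $\abs{(P-tA)\vp}\ge ct\x^{-1}\abs{\vp}$. By \eqref{hardy} we have $\x^{-1}\vp\in L^2$, which justifies the use of \eqref{pauli} for $\vp$ by a cutoff argument. Since $\abs{B}\le C\x^{-2}$, formulas \eqref{pauli} and \eqref{conj} yield
\begin{equation*}
\norm{\cD(t)v}\ge ct\norm{\x^{-1}\vp}\ge ct\norm{v}.
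\end{equation*}

Suppose that $j_k/t\in\Sigma$ and $\abs{\lambda_k}\le r$. We apply the last inequality to $v=\theta_l(\Psi-j_k/t)u_k$. Here the $\theta_l$ are smooth functions which vanish on $[-\eta/2,\eta/2]$, equal $1$ outside $(-\eta,\eta)$, and satisfy $\theta_{l+1}=1$ on $\supp\theta_l$. The gradients of these cutoffs are supported in $\bigcup\Omega_i$, so their commutators with $\cD(t)$ are bounded. Each step from $l$ to $l+1$ gains a factor $C_lr/t\le C_lT^{-1/4}$. Thus the norm of $u_k$ on $\{\abs{\Psi-j_k/t}\ge\eta\}$ is $\cO(T^{-\infty})$, and
\begin{equation}\label{localized}
\norm{[\cD(t),\chi_i]u_k}+\Bigl\|u_k-\sum_i\chi_iu_k\Bigr\|=\cO(T^{-\infty}).
\end{equation}

Suppose in addition that $\abs{\lambda_k}\le s$. If the interior of $\Omega_i$ is not resonant at $t$, then
\begin{equation*}
T^{-20}\norm{\chi_iu_k}\le\norm{\cD(t)\chi_iu_k}\le s\norm{\chi_iu_k}+\cO(T^{-\infty}).
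\end{equation*}
By property (2), for large $T$ this applies to all $i$ but at most one. So there is a unique index $i(k,t)$ such that
\begin{equation}\label{one-shell}
\chi_iu_k=\delta_{i,i(k,t)}\,u_k+\cO(T^{-\infty})\quad\text{for all }i .
\end{equation}
By continuity of $u_k$, this index is locally constant in $t$ where it is defined.

\smallskip
\emph{Step 3: a weighted spectral flow.} For $\mu\in\{r,s\}$ define
\begin{equation*}
Q(t)=\sum_i\chi_i\,\phi_i(J/t),\qquad
X_\mu=-\frac1\mu\int_{T^{3/4}}^T\Tr\bigl(f(\cD(t)/\mu)\,VQ(t)\bigr)dt .
\end{equation*}
The operator $Q$ is self-adjoint, with $\norm{Q}\le C$ and $\norm{Q'}\le C/t$. We compute $X_r$, compare it with $X_s$, and bound $X_s$ by $N_B(T)$.

If $\abs{\lambda_k}\le r$, then $\norm{(P-tA)\chi_iu_k}\le CT^{1/2}$ by \eqref{pauli}. Hence \eqref{angular} gives $\norm{(j_k/t-\Psi)\chi_iu_k}\le CT^{-1/4}$, and so $\norm{(Q-g)u_k}\le CT^{-1/4}$. Proposition~\ref{prop-weyl} with $\Phi=Vg$ now shows that
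\begin{equation}\label{Xr}
X_r=-\frac{T^2}{8\pi^2}\int g\,A\cdot B+o(T^2).
\end{equation}

Next let $H(\lambda)=F(\lambda/r)-F(\lambda/s)$. This function is supported in $[-r,r]$ and satisfies $\abs{H}\le1$ and $\abs{H''}\le Cs^{-2}$. In the basis $u_k(t)$, first order perturbation theory gives
\begin{equation*}
\frac d{dt}\Tr\bigl(H(\cD)Q\bigr)=\Tr\bigl(H(\cD)Q'\bigr)-\sum_{k,l}\frac{H(\lambda_k)-H(\lambda_l)}{\lambda_k-\lambda_l}\,V_{kl}Q_{lk},
\end{equation*}
where the quotient means $H'(\lambda_k)$ if $\lambda_k=\lambda_l$. The quotient differs from $H'(\lambda_k)$ by at most $Cs^{-2}\abs{\lambda_k-\lambda_l}$, and both vanish if $\abs{\lambda_k},\abs{\lambda_l}>r$. Let $E=\one(\abs{\cD}\le r)$. By the Cauchy--Schwarz inequality, the double sum differs from $\Tr(H'(\cD)VQ)$ by at most
\begin{equation*}
Cs^{-2}\norm{VE}_\HS\norm{[\cD,Q]E}_\HS=\cO(T^{-\infty}).
\end{equation*}
Here we used \eqref{localized} for $j_k/t\in\Sigma$, and $[\cD,Q]u_k=0$ otherwise. Integrating in $t$ and using \eqref{nu-bound}, we obtain
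\begin{equation}\label{Xrs}
X_r-X_s=\cO(Tr\log T).
\end{equation}

Finally, for $\abs{\lambda_k}\le s$ put $q_k(t)=\phi_{i(k,t)}(j_k/t)$ if $j_k/t\in\Sigma$, and $q_k(t)=0$ otherwise. This function is Lipschitz, with $\abs{q_k}\le1$ and $\abs{q_k'}\le C/t$. By \eqref{one-shell} we have $Qu_k=q_ku_k+\cO(T^{-\infty})$. Therefore
\begin{equation*}
X_s=\sum_k\int_{T^{3/4}}^Tq_k\,\frac d{dt}F\Bigl(\frac{\lambda_k}s\Bigr)dt+\cO(T^{-\infty}),
\end{equation*}
and \eqref{parts} gives $\abs{X_s}\le N_B(T)+\cO(Tr\log T)$. Together with \eqref{Xr} and \eqref{Xrs} this proves \eqref{ax-goal}.
\end{proof}

\begin{rem}
Theorem~\ref{thm-ax} detects zero modes which the spectral flow does not see. Take a compactly supported axisymmetric potential with $\Psi\ge0$ and non-zero helicity. Add its mirror image in a meridian plane, translated along the axis so that the supports are disjoint. Then $\cH(B)=0$, while $\int\phi(\Psi)A\cdot B\ne0$ for a smooth approximation $\phi$ of the sign function. Both quantities are continuous in $B$. By \eqref{dual}, the inequality $\Habs>\abs{\cH}$ thus holds on a non-empty open subset of $\Fax$.

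For typical fields without symmetry and with $\Habs>\abs{\cH}$, we do not know whether $N_B(T)/T^2$ converges.
\end{rem}

\end{document}
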